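\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
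\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global attraction to breathers]{Global attraction to breathers for a (1+1)-dimensional wave equation with quasilinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B40, 35L20; Secondary: 35B10, 35B35, 35Q61}
\keywords{Maxwell equations, nonlinear boundary condition, breather, global attractor, instability, Titchmarsh convolution theorem}

\begin{abstract}
We determine the long-time behavior of the wave equation $V(x)u_{tt}-u_{xx}=0$ on the half-line with boundary condition $u_x(0,t)=(f(u_t(0,t)))_t$, which describes a thin Kerr layer in a photonic crystal. The coefficient $V$ is even, periodic and of moderate contrast, and $f$ is an odd, increasing, nonlinear polynomial. We prove that every finite energy solution, however large, converges in the local energy norm to the set consisting of zero and the time-periodic solutions (breathers), whose period is dictated by the medium. If $V$ is $C^2$, all solutions decay locally. For cubic $f$ and a quarter-wave step potential with index ratio below $3$ we find all breathers, show that each solution approaches zero or the orbit of a single breather, and prove that every breather is unstable and connected to a state of lower energy.
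\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the behavior as $t\to\infty$ of the solutions of
\begin{align}\label{eq:P}
\begin{cases}
V(x)u_{tt}(x,t)-u_{xx}(x,t)=0, & x\in[0,\infty),\ t\in[0,\infty),\\
u_x(0,t)=(f(u_t(0,t)))_t, & t\in[0,\infty),
\end{cases}
\end{align}
where $V$ is periodic. The problem is time-reversible and conserves the energy
\begin{align}\label{eq:energy}
E=\tfrac12\int_0^\infty\bigl(Vu_t^2+u_x^2\bigr)\der x+F(u_t(0,t)),\qquad F(s)\coloneqq\int_0^s yf'(y)\der y.
\end{align}
We show that, for media of moderate contrast, every finite energy solution nevertheless becomes time-periodic on bounded sets.

\medskip

The background is nonlinear optics. A linearly polarized electric field $\mathcal E(x,t)$ in a layered dielectric with a thin nonlinear sheet at $x=0$ satisfies Maxwell's equations if
\[
\bigl(V(x)\mathcal E+2\delta_0(x)f(\mathcal E)\bigr)_{tt}=\mathcal E_{xx}.
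\]
For even $V$ and even $\mathcal E=u_t$ this leads to \eqref{eq:P}, and a cubic $f$ is the instantaneous Kerr law. No harmonics are discarded in this reduction, see \cite{ORS}.

For cubic $f$ and suitable step potentials $V$, Kohler and Reichel \cite{KR} constructed infinitely many breathers, i.e., nonzero time-periodic solutions of finite energy. Ohrem, Reichel and Schnaubelt \cite{ORS} proved that the initial value problem for \eqref{eq:P} is globally wellposed in $C^1$ and that these breathers are among its solutions. Further existence results for breathers in inhomogeneous media are given in \cite{BCLS,HR} for semilinear wave equations and in \cite{BIR,Ohrem,OR} for Maxwell's equations. These works leave open which role the breathers play in the dynamics. Do other solutions approach them? Are there further localized states, with other periods or without any period? Are the breathers stable? Our aim is to answer these questions for \eqref{eq:P}.

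\medskip

Throughout we assume
\begin{align}
\tag{A1}\label{A1}&V\colon\R\to\R\text{ is even, $P$-periodic and piecewise $C^1$, with }\inf V>0,\\
\tag{A2}\label{A2}&f\text{ is an odd, increasing polynomial of degree }N\ge3.
\end{align}
Let $G$ be the set of gap frequencies, i.e., of all $\xi\in\R$ such that $\xi^2$ is not in the spectrum of $-V^{-1}\partial_x^2$ on the line. Our third assumption says that the gaps stay close to an arithmetic progression:
\begin{align}\tag{A3}\label{A3}
\begin{split}
&\text{there are $h>0$, $\sigma\in\{1,-1\}$ and $0\le\delta<\pi/N$ such that}\\
&\sigma\ee^{\ii h\xi}\in\{\ee^{\ii y}\colon\abs y\le\delta\}\text{ for all }\xi\in G.
\end{split}
\end{align}
This requires no resonance between the layers. It holds for every medium whose contrast is below an explicit bound. We write $\Var(\log V)$ for the total variation of $\log V$ over one period and $L\coloneqq\int_0^P\sqrt V\der x$ for the travel time through one period.

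\begin{proposition}\label{prop:A3}
Assume \eqref{A1} and $\Var(\log V)<2\pi/N$. Then \eqref{A3} holds with $h=2L$ and $\sigma=1$.
\end{proposition}

The state of the system is $U=(\psi,v)$, where $\psi=(p,q)=(u_t,u_x)$ and $v=u_t(0,\cdot)$. It lies in $\calX\coloneqq H\times\R$, where $H\coloneqq L^2(0,\infty)^2$ has the norm $\norm\psi^2=\int_0^\infty(V\abs p^2+\abs q^2)\der x$. Thus $E(U)=\frac12\norm\psi^2+F(v)$. We also use
\[
\norm U_\loc\coloneqq\norm{\ee^{-x}\psi}+\abs v.
\]
On bounded subsets of $\calX$, convergence in this norm means convergence in the energy norm on every interval $[0,R]$. Let $\calB$ be the set of all time-periodic finite energy solutions, of whatever period. Its nonzero elements are the \emph{breathers}. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{A1}--\eqref{A3}. Then every $B\in\calB$ satisfies $B(t+h)=\sigma B(t)$ for all $t$. For every finite energy solution $U$ of \eqref{eq:P} and every $\tau>0$ we have
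\[
\lim_{t\to\infty}\ \inf_{B\in\calB}\ \sup_{\abs s\le\tau}\norm{U(t+s)-B(s)}_\loc=0.
\]
\end{theorem}

The theorem holds in the following large class, for which we do not need uniqueness.

\begin{definition}[solution]\label{def:solution}
Let $J=[t_0,\infty)$ or $J=\R$. A \emph{finite energy solution}, or simply a \emph{solution}, on $J$ is a bounded and weakly continuous map $U=(p,q,v)\colon J\to\calX$ such that for all $\phi\in H^1(0,\infty)$
\begin{align}
\label{eq:weak1}\ddt\Bigl(\int_0^\infty Vp\phi\der x+f(v)\phi(0)\Bigr)&=-\int_0^\infty q\phi'\der x,\\
\label{eq:weak2}\ddt\int_0^\infty q\phi\der x&=-\int_0^\infty p\phi'\der x-v\phi(0).
\end{align}
\end{definition}

Let $u_0\in C^1([0,\infty))$ and $u_1\in C([0,\infty))$ be initial data of finite energy with $u_0'(x),u_1(x)\to0$ as $x\to\infty$. By \cite[Theorems~1.1 and~1.4, Proposition~5.2]{ORS} they generate a unique global $C^1$-solution, which conserves $E$ and is a weak solution. It is therefore a solution in the above sense. Moreover, every element of $\calX$ is the initial value of a solution, see Remark~\ref{rem:existence}. The reflection $(p,q,v)(t)\mapsto(p,-q,v)(-t)$ preserves \eqref{eq:weak1} and \eqref{eq:weak2}, so all results have counterparts for $t\to-\infty$.

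In two cases we determine $\calB$ completely. The first is that of smooth media.

\begin{theorem}\label{thm:smooth}
Assume \eqref{A1}, \eqref{A2}, $V\in C^2(\R)$ and $\Var(\log V)<2\pi/N$. Then there are no breathers, and every solution satisfies $\norm{U(t)}_\loc\to0$ as $t\to\infty$.
\end{theorem}

If $f'(0)>0$, the linearization at zero may have bound states in the gaps. Theorem~\ref{thm:smooth} shows that the nonlinearity destroys all of them. In contrast to the perturbative theory of radiation damping \cite{SW}, it requires neither small data nor a Fermi golden rule, but it gives no rate.

The second case is the quarter-wave stack, the basic example among the periodic step potentials of \cite{KR,ORS}. Here $P=2\pi$, $\theta\in(0,1)$, $\gamma>0$ and
\begin{align}\tag{A4}\label{A4}
\begin{split}
&V(x)=\begin{cases}a,&\abs x<\pi\theta,\\ b,&\pi\theta<\abs x<\pi,\end{cases}\qquad f(s)=\gamma s^3,\\
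&2\pi\theta\sqrt a=2\pi(1-\theta)\sqrt b\eqqcolon\tfrac T4,\qquad 0<a<b<9a.
\end{split}
\end{align}

\begin{theorem}\label{thm:quarter}
Assume \eqref{A4}.
\begin{enumerate}
\item \emph{(Classification)} Up to time shifts, the breathers form a sequence $B_k$, $k=1,5,9,\dots$. The boundary value of $B_k$ is $v_k(t)=k^{-1/2}X(kt)$, where $(X,Z)$ is the solution of
\begin{align}\label{eq:planar}
(\gamma X^3)'=\sqrt a\,Z,\qquad(\gamma Z^3)'=-\sqrt a\,X
\end{align}
with minimal period $T$. The energy of $B_k$ is $E_k=c_1k^{-1}+c_2k^{-2}$ with constants $c_1,c_2>0$. We set $B_\infty\coloneqq0$ and $E_\infty\coloneqq0$.

\item \emph{(Convergence)} For every solution $U$ there are $k\in\{1,5,9,\dots,\infty\}$ and a real function $s$ such that
\[
\lim_{t\to\infty}\norm{U(t)-B_k(t+s(t))}_\loc=0,\qquad E_k\le\liminf_{t\to\infty}E(U(t)).
\]

\item \emph{(Instability)} For $k<\infty$ there is $\eps_k>0$ such that every solution with $\sup_tE(U(t))<E_k$ satisfies
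\[
\liminf_{t\to\infty}\ \inf_{s\in\R}\norm{U(t)-B_k(s)}_\loc\ge\eps_k.
\]
This applies to the $C^1$-solutions with data $\lambda B_k(0)$, $0<\lambda<1$. Hence every breather is orbitally unstable.

\item \emph{(Transitions)} For $k<\infty$ there are $j\in\{k+4,k+8,\dots,\infty\}$ and a solution on $\R$ which converges to the orbit of $B_k$ in the norm of $\calX$ as $t\to-\infty$, and to the orbit of $B_j$ in $\norm\cdot_\loc$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Reversing time in (d), we see that every breather is the final state of some nonperiodic solution.

\begin{remark}
We do not know whether all solutions approach $\calB$ when \eqref{A3} fails. Theorem~\ref{thm:quarter}(a) is false for $b/a>17+12\sqrt2$, see Remark~\ref{rem:contrast}, but the bound $9$ need not be optimal. We also make no claim that the phase $s(t)$ converges, or that the part of the solution which leaves every bounded set is asymptotically a free wave.
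\end{remark}

Our proof follows the strategy that Komech and Komech \cite{KK} introduced for a $U(1)$-invariant Klein--Gordon field coupled to an oscillator, see also the survey \cite{KoKo}. One shows that limits of time translates of a solution have their time spectrum in the spectral gap, and then one applies the Titchmarsh convolution theorem. The second step needs a bounded gap, and it yields solutions with a single frequency. Comech \cite{Com13} treated a Klein--Gordon equation in discrete time, where the frequencies lie on a circle. He used a Titchmarsh theorem on the circle \cite{CK} and a smallness condition on the gaps similar to \eqref{A3}, and found at most four frequencies. For a relativistic wave equation with breathers, asymptotics for a special class of data were obtained in \cite{BIK}.

In our problem there is no gauge symmetry, the set $G$ is in general unbounded, and every breather has infinitely many harmonics. So the Titchmarsh theorem cannot be applied to the time spectrum. The new step is to sample the boundary value along the progressions $t+h\Z$, which folds all gaps onto one short arc of the circle. We apply the Titchmarsh theorem for each $t$ separately, as is done for a spatial variable in \cite{Com21}, and compare the results after taking the supremum over $t$. The arc collapses to a point, and this means periodicity. A second difficulty is that convergence in the local energy norm needs estimates which are uniform over infinitely many bands. The reduction to \eqref{eq:planar} uses a device of Kaplan and Yorke \cite{KY} for delay equations.

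\medskip

In Section~\ref{sec:limit} we introduce limit solutions. Section~\ref{sec:linear} collects the linear theory and proves Proposition~\ref{prop:A3}. In Section~\ref{sec:rigid} we show that limit solutions are periodic. Theorems~\ref{thm:main} and~\ref{thm:smooth} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:quarter} in Section~\ref{sec:quarter}.

\section{Limit solutions}\label{sec:limit}

Although the energy gives no direct control of derivatives of $v$, the boundary condition makes $v$ equicontinuous.

\begin{lemma}\label{lem:compact}
Let $U^j=(\psi^j,v^j)$ be solutions on $[\tau_j,\infty)$ with a common bound in $\calX$, where either $\tau_j=0$ for all $j$ or $\tau_j\to-\infty$. Then the $v^j$ are uniformly equicontinuous. Along a subsequence there is a solution $U=(\psi,v)$ on $[0,\infty)$, respectively on $\R$, such that
\[
v^j\to v\quad\text{and}\quad\ip{\psi^j}\phi\to\ip\psi\phi\quad\text{locally uniformly in $t$, for every }\phi\in H.
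\]
Moreover, $E(U(t))\le\liminf_jE(U^j(t))$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:weak1} with $\phi(x)=\max\{1-x/\eps,0\}$ gives
\[
\abs{f(v^j(t))-f(v^j(s))}\le C\eps^{1/2}+C\abs{t-s}\eps^{-1/2}.
\]
We choose $\eps=\abs{t-s}$. As $f^{-1}$ is uniformly continuous on bounded sets, the first claim follows. For $\phi$ in the dense subspace $C_c^\infty(0,\infty)^2$ of $H$, the functions $\ip{\psi^j}\phi$ are uniformly Lipschitz by \eqref{eq:weak1} and \eqref{eq:weak2}. The Arzel\`a--Ascoli theorem and a diagonal argument yield the convergence. It allows us to pass to the limit in the time-integrated form of \eqref{eq:weak1} and \eqref{eq:weak2}. The last claim follows from the weak lower semicontinuity of the norm.
\end{proof}

\begin{remark}\label{rem:existence}
Given $(\psi_0,v_0)\in\calX$, approximate $\psi_0$ in $H$ by continuous, compactly supported pairs $(u_1,u_0')$ with $u_1(0)=v_0$. Applying Lemma~\ref{lem:compact} to the corresponding $C^1$-solutions, we obtain a solution with $U(0)=(\psi_0,v_0)$ and $E(U(t))\le E(U(0))$.
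\end{remark}

\begin{definition}[limit solution]
Let $U$ be a solution on $[0,\infty)$. A \emph{limit solution} of $U$ is a limit of translates $U(t_j+\cdot)$ with $t_j\to\infty$, in the sense of Lemma~\ref{lem:compact}.
\end{definition}

Every sequence $t_j\to\infty$ has a subsequence which generates a limit solution. Every periodic solution is a limit solution of itself.

\section{Auxiliary results on the linear part}\label{sec:linear}

In this section \eqref{A3} is not assumed, and $H$ is complexified, with a scalar product that is linear in the first argument. The pair $(p,q)=\ee^{\ii\xi t}(\ii\eta(x),\zeta(x))$ solves the linear wave system $Vp_t=q_x$, $q_t=p_x$ if and only if
\begin{align}\label{eq:ode}
\eta'=\xi\zeta,\qquad\zeta'=-\xi V\eta.
\end{align}
Let $M(x,\xi)$ be the fundamental matrix of \eqref{eq:ode} with $M(0,\xi)=\mathrm{Id}$. It has determinant $1$, is entire in $\xi$, and satisfies $\abs{M(x,\xi)}\le\ee^{C\abs{x\xi}}$. Since $V(P-x)=V(x)$, the map $(\eta,\zeta)\mapsto(\eta,-\zeta)(P-\cdot)$ preserves solutions. Hence the monodromy matrix has equal diagonal entries:
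\begin{align}\label{eq:monodromy}
M(\xi)\coloneqq M(P,\xi)=\begin{pmatrix}D(\xi)&m_1(\xi)\\-m_2(\xi)&D(\xi)\end{pmatrix},\qquad m_1m_2=1-D^2.
\end{align}
By Floquet theory \cite{Eastham} we have $G=\{\xi\in\R\colon\abs{D(\xi)}>1\}$. We set $\Sigma\coloneqq\R\setminus\overline G$. From $m_1=P\xi+O(\xi^2)$ and $m_2=\xi\int_0^PV\der x+O(\xi^2)$ we see that $0\in\Sigma$.

\begin{lemma}\label{lem:pruefer}
\begin{enumerate}
\item For $\xi\in G$ the distance from $\xi L$ to $\pi\Z$ is at most $\frac14\Var(\log V)$.
\item For each $R>0$ the matrix $M(x,\xi)$ is bounded on $[0,R]\times\R$. The functions $D,m_1,m_2$ and their first derivatives are bounded on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\xi$ and a nonzero real solution of \eqref{eq:ode} we use the Pr\"ufer variables $\sqrt V\eta=\rho\sin\varphi$, $\zeta=\rho\cos\varphi$. Where $V$ is $C^1$ they satisfy
\[
\varphi'=\xi\sqrt V+\tfrac14(\log V)'\sin2\varphi,\qquad(\log\rho)'=\tfrac12(\log V)'\sin^2\varphi.
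\]
At a jump of $V$ we keep $\eta,\zeta$ fixed and interpolate $\log V$ linearly. Then $\varphi,\rho$ obey the same equations without the term $\xi\sqrt V$. Consequently
\[
\abs{\varphi(P)-\varphi(0)-\xi L}\le\tfrac14\Var(\log V),
\]
and $\log\rho$ varies by at most $\frac12\Var(\log V)$ in each period. For $\xi\in G$ we can start at a real eigenvector of $M(\xi)$, so that $\varphi(P)-\varphi(0)\in\pi\Z$. This proves (a) and the boundedness of $M$. The derivatives are bounded by Bernstein's inequality \cite[Chapter~11]{Boas}: an entire function $g$ of exponential type $c$ satisfies $\norm{g'}_{L^r(\R)}\le c\norm g_{L^r(\R)}$ for $1\le r\le\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A3}]
By Lemma~\ref{lem:pruefer}(a) we can take $\delta=\frac12\Var(\log V)$.
\end{proof}

We regard $v$ as a Dirichlet datum for the linear wave system. The operator
\[
A(p,q)\coloneqq(q'/V,\,p'),\qquad\operatorname{dom}A\coloneqq H_0^1(0,\infty)\times H^1(0,\infty),
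\]
is skew-adjoint in $H$. Its generalized eigenfunctions are $e_\xi\coloneqq(\ii\eta,\zeta)$, where $(\eta,\zeta)$ solves \eqref{eq:ode} with initial value $(0,1)$. For $\Im\xi>0$ the Weyl function $m(\xi)$ is the quotient $\zeta(0)/\eta(0)$ for the square integrable solution of \eqref{eq:ode}. Let $\mu$ be the vague limit of $\frac1\pi\Im m(\xi+\ii\eps)\der\xi$ as $\eps\downarrow0$. The expansion theorem for Dirac systems \cite[Chapters~8 and~9]{Weidmann} states that
\[
\tilde\phi(\xi)\coloneqq\int_0^\infty\bigl(V\phi_1\overline{e_{\xi,1}}+\phi_2\overline{e_{\xi,2}}\bigr)\der x
\]
extends from compactly supported $\phi$ to a unitary map $H\to L^2(\mu)$. Its inverse is $g\mapsto\int ge_\xi\der\mu$, and it turns $A$ into multiplication by $\ii\xi$.

\begin{lemma}\label{lem:density}
We have $\mathrm d\mu=w\der\xi$, where $w=0$ outside $\Sigma$ and $w=\frac1\pi\sqrt{m_2/m_1}$ is smooth and positive on $\Sigma$. In particular, $C_c^\infty(\Sigma)$ is dense in $L^2(\mu)$.
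\end{lemma}

\begin{proof}
A real solution of \eqref{eq:ode} with $\xi$-independent nonzero initial value satisfies
\[
(\zeta\partial_\xi\eta-\eta\partial_\xi\zeta)(P)=\int_0^P(V\eta^2+\zeta^2)\der x>0.
\]
So the real zeros of $m_1$ and $m_2$ are simple. On the open set $\Sigma$ we have $m_1m_2\ge0$. Hence $m_1$ and $m_2$ have the same zeros there, and $m_2/m_1$ is smooth and positive on $\Sigma$. On $G$ it is negative. Since $(1,m)$ is an eigenvector of $M$, we have $m^2=-m_2/m_1$. Thus $m$ is locally bounded up to the real axis, apart from isolated singularities of order $\abs{\xi-\xi_0}^{-1/2}$. The claim follows by dominated convergence.
\end{proof}

We write $\hat g(s)=\int g(\xi)\ee^{-\ii\xi s}\der\xi$ for the Fourier transform and set $K_g\coloneqq\widehat{gw}$. For $g\in C_c^\infty(\Sigma)$ this is a Schwartz function.

\begin{lemma}\label{lem:duhamel}
Let $U$ be a solution on $J$ and let $g\in L^2(\mu)$ have bounded support. Then for all $t,t_0\in J$
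\begin{align}\label{eq:duhamel}
\int g\,\tilde\psi(t)\der\mu=\int g\,\ee^{\ii\xi(t-t_0)}\tilde\psi(t_0)\der\mu+\int_0^{t_0-t}K_g(s)v(t+s)\der s.
\end{align}
\end{lemma}

\begin{proof}
For $\phi\in\operatorname{dom}A$, adding \eqref{eq:weak1} and \eqref{eq:weak2} gives $\ddt\ip\psi\phi=-\ip\psi{A\phi}-v\overline{\phi_2(0)}$. If $\tilde\phi$ has bounded support, then $\phi\in\operatorname{dom}A$ and $\phi_2(0)=\int\tilde\phi\der\mu$. Therefore $\partial_t\tilde\psi=\ii\xi\tilde\psi-v$ holds weakly in $L^2(I,\mu)$ for each bounded interval $I$. Multiplication by $\ii\xi$ is bounded on this space, so that
\[
\tilde\psi(t)=\ee^{\ii\xi(t-t_0)}\tilde\psi(t_0)-\int_{t_0}^t\ee^{\ii\xi(t-s)}v(s)\der s.
\]
It remains to multiply by $g$ and integrate.
\end{proof}

\section{Nonradiating solutions are periodic}\label{sec:rigid}

The first term on the right of \eqref{eq:duhamel} is a free wave. We single out the solutions for which it disappears both as $t_0\to\infty$ and as $t_0\to-\infty$.

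\begin{definition}[nonradiating solution]
A solution on $\R$ is \emph{nonradiating} if for all $g\in C_c^\infty(\Sigma)$ and $t\in\R$
\begin{align}\label{eq:nonrad}
\int g\,\tilde\psi(t)\der\mu=\int_0^\infty K_g(s)v(t+s)\der s=-\int_{-\infty}^0K_g(s)v(t+s)\der s.
\end{align}
\end{definition}

\begin{lemma}\label{lem:nonrad}
\begin{enumerate}
\item Every limit solution is nonradiating.
\item A solution on $\R$ is nonradiating if $\psi(t_j)$ has a subsequence converging in $H$ whenever $\abs{t_j}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be a solution on $[0,\infty)$ and $g\in C_c^\infty(\Sigma)$. By \eqref{eq:duhamel} with $t=0$, the integral $\int g\,\ee^{-\ii\xi t_0}\tilde\psi(t_0)\der\mu$ converges as $t_0\to\infty$. Since $\psi$ is bounded in $H$ and such $g$ are dense, $\ee^{-\ii\xi t_0}\tilde\psi(t_0)$ converges weakly to some $\psi_+\in L^2(\mu)$. Using \eqref{eq:duhamel} once with $t_0\to\infty$ and once with $t_0=0$, we get
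\begin{align*}
\int g\,\tilde\psi(t)\der\mu&=\int g\,\ee^{\ii\xi t}\psi_+\der\mu+\int_0^\infty K_g(s)v(t+s)\der s\\
&=\int g\,\ee^{\ii\xi t}\tilde\psi(0)\der\mu-\int_{-t}^0K_g(s)v(t+s)\der s.
\end{align*}
Now replace $t$ by $t_j+t$, where $t_j$ generates the limit solution. The first term in each line tends to zero by the Riemann--Lebesgue lemma. Dominated convergence then gives \eqref{eq:nonrad} for the limit solution.

(b) As $\abs{t_0}\to\infty$, the functions $g\,\ee^{\ii\xi(t-t_0)}$ tend to zero weakly in $L^2(\mu)$. By the compactness assumption, the first term on the right of \eqref{eq:duhamel} tends to zero.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(\psi,v)$ be nonradiating.
\begin{enumerate}
\item The tempered distribution $\hat v$ is supported in $\overline G$.
\item If $\varrho$ is a finite complex measure on $\R$ with $\varrho*v=0$, then $\varrho*\psi=0$ and $\varrho*f(v)$ is constant. The convolutions are taken in time.
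\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:nonrad} we have $\int_\R\widehat{gw}\,v\der s=0$, and by Lemma~\ref{lem:density} the product $gw$ ranges over all of $C_c^\infty(\Sigma)$. This is (a). For (b) we convolve the first identity in \eqref{eq:nonrad} with $\varrho$. The right side vanishes, so $\varrho*\psi=0$ by density. Convolving \eqref{eq:weak1} with $\varrho$ then yields $(\varrho*f(v))'=0$.
\end{proof}

We come to the central step. We use the Titchmarsh convolution theorem in the following form \cite[Theorem~4.3.3]{Hoermander}: for compactly supported distributions $S_1,S_2$ on $\R$, the convex hull of $\supp(S_1*S_2)$ is the sum of the convex hulls of $\supp S_1$ and $\supp S_2$.

\begin{proposition}\label{prop:rigid}
Assume \eqref{A1}--\eqref{A3}. Then every nonradiating solution satisfies $U(t+h)=\sigma U(t)$ for all $t\in\R$.
\end{proposition}

\begin{proof}
For $t\in\R$ consider the bounded real sequence $z_n^t\coloneqq\sigma^nv(t+nh)$, $n\in\Z$. On the circle $\T\coloneqq\R/2\pi\Z$ we define the distributions
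\[
S^t\coloneqq\frac1{2\pi}\sum_{n\in\Z}z_n^t\ee^{-\ii ny},\qquad S_f^t\coloneqq\frac1{2\pi}\sum_{n\in\Z}f(z_n^t)\ee^{-\ii ny}.
\]
To a test function $\Theta(y)=\sum_nc_n\ee^{\ii ny}$ in $C^\infty(\T)$ we associate the finite measure $\varrho_\Theta\coloneqq\sum_nc_n\sigma^n\delta_{-nh}$. Since $f$ is odd, we have
\begin{align}\label{eq:sampling}
S^t(\Theta)=(\varrho_\Theta*v)(t),\qquad S_f^t(\Theta)=(\varrho_\Theta*f(v))(t),\qquad S_f^{t+h}=\sigma\ee^{\ii y}S_f^t.
\end{align}

\textbf{Step 1 - The support of $S^t$.}
Write $\sigma=\ee^{\ii y_0}$. Then $\hat\varrho_\Theta(\xi)=\Theta(h\xi+y_0)$. If $\Theta$ vanishes near $[-\delta,\delta]$, then $\hat\varrho_\Theta$ vanishes near $\overline G$ by \eqref{A3}, and Lemma~\ref{lem:transfer}(a) gives $\varrho_\Theta*v=0$. Thus $\supp S^t\subseteq[-\delta,\delta]$ for all $t$. This support is symmetric because the $z_n^t$ are real. Let $\nu(t)\in[0,\delta]$ be its maximum, with $\nu(t)=0$ if $S^t=0$, and set
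\[
\nu^*\coloneqq\sup_{t\in\R}\nu(t).
\]

\textbf{Step 2 - The support of $S_f^t$.}
Let $\Theta$ vanish near $[-\nu^*,\nu^*]$. Then $S^t(\Theta)=0$ for \emph{all} $t$, which means $\varrho_\Theta*v=0$. By Lemma~\ref{lem:transfer}(b), $S_f^t(\Theta)$ does not depend on $t$. In view of \eqref{eq:sampling}, the distribution $(\sigma\ee^{\ii y}-1)S_f^t$ therefore annihilates $\Theta$. Hence
\begin{align}\label{eq:inclusion}
\supp S_f^t\subseteq[-\nu^*,\nu^*]\cup\{\pi\}\qquad\text{for all }t\in\R.
\end{align}

\textbf{Step 3 - Collapse of the support.}
Fix $t$ with $\nu(t)>0$. Let $S$ be the restriction of $S^t$ to $(-\pi,\pi)$, viewed as a compactly supported distribution on $\R$. Then $z_n^t=S(\ee^{\ii ny})$. If $f(s)=\sum_{l=1}^Nf_ls^l$, it follows that
\[
f(z_n^t)=W(\ee^{\ii ny})\quad\text{for all }n\in\Z,\qquad\text{where }W\coloneqq\sum_{l=1}^Nf_lS^{*l}.
\]
As $N\delta<\pi$, the support of $W$ lies in $(-\pi,\pi)$. A distribution on $\T$ is determined by its Fourier coefficients, so $W$ is the restriction of $S_f^t$ to $(-\pi,\pi)$. By the Titchmarsh theorem, $\max\supp S^{*l}=l\nu(t)$. Since $f_N\ne0$, the point $N\nu(t)\in(0,\pi)$ belongs to $\supp W$. Now \eqref{eq:inclusion} implies $N\nu(t)\le\nu^*$.

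Taking the supremum over $t$, we arrive at $N\nu^*\le\nu^*$, that is, $\nu^*=0$. So every $S^t$ is supported in $\{0\}$ and $z_n^t$ is a polynomial in $n$. Being bounded, it is constant, which means $v(t+h)=\sigma v(t)$. Lemma~\ref{lem:transfer}(b) with $\varrho=\delta_{-h}-\sigma\delta_0$ gives the same identity for $\psi$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:smooth}}\label{sec:proof}

The previous section already yields attraction in the weak topology. To obtain convergence of the local energy, we have to exclude that oscillations of higher and higher frequency stay near the boundary. Fix $R\in P\N$ and let $H_R$ be the space of all $\phi\in H$ supported in $[0,R]$. For such $\phi$, the transform $\tilde\phi$ extends to an entire function of exponential type at most $CR$.

\begin{lemma}\label{lem:uniform}
\begin{enumerate}
\item There is $C_R>0$ with $\norm{\tilde\phi}_{H^1(\R)}\le C_R\norm\phi$ for all $\phi\in H_R$.
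\item For each $\eps>0$ there is $d\in(0,1)$ such that
\[
\int_{\{\abs D\ge d\}}\abs{\tilde\phi}^2\der\mu\le\eps^2\norm\phi^2\qquad\text{for all }\phi\in H_R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $g\in C_c^\infty(\R)$ let $\Phi(x,t)\coloneqq\int g(\xi)\ee^{\ii\xi t}e_\xi(x)\der\xi$. This function solves the linear wave system, has $\Phi_1(0,t)=0$, and decays rapidly in $t$, locally uniformly in $x$. Plancherel's theorem and Lemma~\ref{lem:pruefer}(b) give $\int_\R\abs{\Phi(x,t)}^2\der t\le C\norm g_{L^2(\R)}^2$ for $0\le x\le R+1$. Let $\kappa\ge0$ be a smooth cutoff which equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. Integrating
\[
\ddt\int_0^\infty\kappa\bigl(V\abs{\Phi_1}^2+\abs{\Phi_2}^2\bigr)\der x=-2\Re\int_0^\infty\kappa'\Phi_1\overline{\Phi_2}\der x
\]
over $t<0$, we find $\norm{\Phi(\cdot,0)}_{L^2(0,R)}\le C\norm g_{L^2(\R)}$. Because $\int\tilde\phi\,\bar g\der\xi=\ip\phi{\Phi(\cdot,0)}$, this bounds $\tilde\phi$ in $L^2(\R)$. Bernstein's inequality bounds its derivative.

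(b) Extend $\phi$ to $\R$ with $\phi_1$ odd and $\phi_2$ even. Since $V$ is even, $e_\xi$ has the same parities. Let $\mathsf C_n$ be the $n$-th Chebyshev polynomial. The Cayley--Hamilton theorem gives $M^n+M^{-n}=2\mathsf C_n(D)\,\mathrm{Id}$, and hence
\[
e_\xi(x+nP)+e_\xi(x-nP)=2\mathsf C_n(D(\xi))\,e_\xi(x).
\]
By parity, the two terms on the left have the same scalar product with $\phi$ over $\R$. So if $nP\ge R$, the translate $\phi(\cdot-nP)\in H$ has the transform $2\mathsf C_n(D)\tilde\phi$.

The translates $\phi(\cdot-2jR)$, $j=1,\dots,l$, have disjoint supports up to endpoints and squared norm $2\norm\phi^2$. For the polynomial $\Pi_l\coloneqq\frac1l\sum_{j=1}^l\mathsf C_{2jR/P}$ we thus obtain
\[
\int\abs{\Pi_l(D)\tilde\phi}^2\der\mu=\frac1{2l}\norm\phi^2.
\]
All indices $2jR/P$ are even, so $\Pi_l(\pm1)=1$. Choose $l\ge2/\eps^2$ and then $d$ such that $\Pi_l(s)\ge\frac12$ for $d\le\abs s\le1$. Since $\abs D\le1$ on $\Sigma$, the claim follows.
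\end{proof}

\begin{proposition}\label{prop:local}
For every solution on $[0,\infty)$, the orbit $\{U(t)\colon t\ge0\}$ is relatively compact with respect to $\norm\cdot_\loc$.
\end{proposition}

\begin{proof}
Let $\phi^j\rightharpoonup0$ in $H_R$ with $\norm{\phi^j}\le1$, and let $t_j\ge0$. It suffices to prove $\ip{\psi(t_j)}{\phi^j}\to0$. Indeed, if $\psi(t_j)\rightharpoonup\psi_*$, we can take for $\phi^j$ a fixed multiple of $\mathbf 1_{[0,R]}(\psi(t_j)-\psi_*)$ and obtain strong convergence on $[0,R]$.

Given $\eps>0$, take $d$ from Lemma~\ref{lem:uniform}(b) and $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-d,d]$. With $g_j\coloneqq\chi(D)\overline{\tilde\phi^j}$ we have
\begin{align}\label{eq:edge}
\Bigl\lvert\ip{\psi(t_j)}{\phi^j}-\int g_j\tilde\psi(t_j)\der\mu\Bigr\rvert\le\eps\sup_t\norm{\psi(t)}.
\end{align}
On the support of $\chi(D)$, the product $m_1m_2=1-D^2$ is bounded away from zero. By Lemma~\ref{lem:pruefer}(b) the same is true for $\abs{m_1}$, and
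\[
\chi(D)w=\frac{\chi(D)\sqrt{1-D^2}}{\pi\abs{m_1}}\in W^{1,\infty}(\R).
\]
Lemma~\ref{lem:uniform}(a) now shows that $g_jw\rightharpoonup0$ in $H^1(\R)$. Equivalently, $(1+\abs s)K_{g_j}\rightharpoonup0$ in $L^2(\R)$. By truncation, formula \eqref{eq:duhamel} extends to $g_j$, so that
\[
\int g_j\tilde\psi(t_j)\der\mu=\int g_j\ee^{\ii\xi t_j}\tilde\psi(0)\der\mu-\int_{-t_j}^0K_{g_j}(s)v(t_j+s)\der s.
\]
The first term tends to zero, because $g_j$ is bounded in $L^2(\mu)$ and tends to zero locally uniformly. Since $v$ is bounded and uniformly continuous, the functions
\[
s\mapsto(1+\abs s)^{-1}\mathbf 1_{[-t,0]}(s)\,v(t+s),\qquad t\ge0,
\]
form a relatively compact subset of $L^2(\R)$. So the second term tends to zero as well. As $\eps$ in \eqref{eq:edge} was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:nonrad}(a) and Proposition~\ref{prop:rigid}, every limit solution $B$ satisfies $B(t+h)=\sigma B(t)$ and hence lies in $\calB$. Each element of $\calB$ is a limit solution, so the first claim follows.

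Suppose that the infimum in the theorem stays above some $\eps>0$ along a sequence $t_j\to\infty$. After passing to a subsequence, $t_j$ generates a limit solution $B\in\calB$, and there are $s_j\to s$ in $[-\tau,\tau]$ with $\norm{U(t_j+s_j)-B(s_j)}_\loc\ge\eps$. Both $U(t_j+s_j)$ and $B(s_j)$ converge weakly to $B(s)$. By Proposition~\ref{prop:local} they also converge in $\norm\cdot_\loc$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:A3} and Theorem~\ref{thm:main} we only have to show $\calB=\{0\}$. Any $(\psi,v)\in\calB$ is $2L$-periodic and nonradiating, so $\supp\hat v\subseteq\overline G\cap\frac\pi L\Z$.

We claim that this set is finite. If $V$ is constant, $G$ is empty. Otherwise we use the Liouville transformation $z=\int_0^x\sqrt V\der x$, $Y=V^{1/4}\eta$. It turns $-\eta''=\xi^2V\eta$ into $-Y_{zz}+QY=\xi^2Y$, where $Q=(V^{1/4})_{zz}/V^{1/4}$ is continuous and $L$-periodic. Integration by parts shows that its mean value is
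\[
\overline Q=\frac1L\int_0^L\biggl(\frac{(V^{1/4})_z}{V^{1/4}}\biggr)^2\der z>0.
\]
Both endpoints of the $k$-th (possibly empty) gap of this Hill operator have the asymptotics $(k\pi/L)^2+\overline Q+o(1)$, see \cite[Section~4.2]{Eastham}. For large $k$, the number $(k\pi/L)^2$ therefore lies in the interior of a band, which proves the claim.

Thus $v$ is a trigonometric polynomial, and it has no constant term since $0\in\Sigma$. Suppose $v\ne0$ and let $\xi_0>0$ be its highest frequency. The measure $\varrho=\mathbf 1_{[0,2L]}(t)\ee^{\ii N\xi_0t}\der t$ satisfies $\varrho*v=0$, whereas $\varrho*f(v)$ is a nonzero multiple of $\ee^{\ii N\xi_0t}$. This contradicts Lemma~\ref{lem:transfer}(b). Hence $v=0$, and $\psi=0$ by \eqref{eq:nonrad}.
\end{proof}

\section{Breathers of the quarter-wave stack and their instability}\label{sec:quarter}

We now assume \eqref{A4} and set
\[
\omega\coloneqq\frac{2\pi}T,\qquad\vartheta\coloneqq\frac{\xi T}4,\qquad r\coloneqq\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\in(0,\tfrac12).
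\]
A layer with $V=n^2$ and thickness $\ell$ has the transfer matrix
\[
\begin{pmatrix}\cos(\xi n\ell)&n^{-1}\sin(\xi n\ell)\\-n\sin(\xi n\ell)&\cos(\xi n\ell)\end{pmatrix}.
\]
The cell $[0,2\pi]$ consists of three layers, with phases $\xi n\ell$ equal to $\vartheta/2$, $\vartheta$ and $\vartheta/2$. Multiplying their matrices gives
\begin{align}\label{eq:explicit}
D=1-\frac{2\sin^2\vartheta}{1-r^2},\qquad m_1=\frac{2\sin\vartheta\,(\cos\vartheta-r)}{\sqrt a\,(1-r^2)},\qquad m_2=\frac{2\sqrt a\sin\vartheta\,(\cos\vartheta+r)}{1-r^2}.
\end{align}
Hence $G=\{\abs{\cos\vartheta}<r\}$. So \eqref{A3} holds with $h=T/2$, $\sigma=-1$ and $\delta=2\arcsin r<\pi/3$. By Theorem~\ref{thm:main}, every breather is $\frac T2$-antiperiodic.

\begin{lemma}\label{lem:delay}
The map $(\psi,v)\mapsto v$ is a bijection from $\calB$ onto the set of continuous, $\frac T2$-antiperiodic solutions of
\begin{align}\label{eq:delay}
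(\gamma v^3)'(t)=\sqrt a\,v(t+\tfrac T4).
\end{align}
Each element of $\calB$ comes from an exponentially decaying $C^1$-solution and is continuous with values in $\calX$. Its energy is constant and equals
\begin{align}\label{eq:mean}
E=\frac1T\int_0^T\bigl(\tfrac12\Lambda v^2+\tfrac34\gamma v^4\bigr)\der t,
\end{align}
where $\Lambda>0$ depends only on $V$.
\end{lemma}

\begin{proof}
Let $\xi=j\omega$ with $j$ odd, so that $\vartheta=j\pi/2$. By \eqref{eq:explicit}, $(1,-\sqrt a\sin\vartheta)$ is an eigenvector of $M(\xi)$ with eigenvalue $-\sqrt{a/b}$. The solution $(\eta_j,\zeta_j)$ of \eqref{eq:ode} with this initial value spans the square integrable solutions. (These are the modes used in \cite{KR}.) The density $V\eta_j^2+\zeta_j^2$ is constant in each layer, and $\eta_j(\pi\theta)=0$. So it equals $2a$ on $(0,(2-\theta)\pi)$ and $2a^2/b$ on $((2-\theta)\pi,2\pi)$, and it is multiplied by $a/b$ in each further cell. Its integral $\Lambda$ is thus independent of $j$.

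Let $(p,q,v)\in\calB$. Denote the coefficients of $\ee^{\ii j\omega t}$ in $p,q,v,f(v)$ by $p^{(j)},q^{(j)},v^{(j)},d^{(j)}$. They vanish for even $j$. By \eqref{eq:weak1} and \eqref{eq:weak2}, the pair $(p^{(j)},\ii q^{(j)})$ is a square integrable solution of \eqref{eq:ode} with $p^{(j)}(0)=v^{(j)}$ and $q^{(j)}(0)=\ii j\omega d^{(j)}$. Hence it equals $v^{(j)}(\eta_j,\zeta_j)$. This shows that $v$ determines $\psi$, and that
\[
\ii j\omega d^{(j)}=\ii\sqrt a\sin(j\pi/2)\,v^{(j)}=\sqrt a\,\ee^{\ii j\omega T/4}v^{(j)},
\]
which is \eqref{eq:delay}.

Conversely, let $v$ be a continuous antiperiodic solution of \eqref{eq:delay}. The series
\[
u(x,t)\coloneqq\sum_{j\text{ odd}}\frac{v^{(j)}}{\ii j\omega}\eta_j(x)\ee^{\ii j\omega t}
\]
converges in $H^1((0,\infty)\times\R/T\Z)$ to a real function with $u_t(0,\cdot)=v$. By the same calculation it is a $T$-periodic weak solution of \eqref{eq:P}. According to \cite[Theorem~7.3]{ORS}, every such weak solution is a $C^1$-solution of the initial value problem. Since $u(x+2\pi,t)=-\sqrt{a/b}\,u(x,t)$, it decays exponentially together with its first derivatives. It therefore defines an element of $\calB$ which is continuous in $\calX$ and has constant energy. Averaging \eqref{eq:energy} in time and using Parseval's identity gives \eqref{eq:mean}.
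\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
\textbf{Part (a).} Following \cite{KY}, put $X(t)\coloneqq v(t)$ and $Z(t)\coloneqq v(t+\frac T4)$. Then the antiperiodic solutions of \eqref{eq:delay} correspond exactly to the solutions of \eqref{eq:planar} with
\begin{align}\label{eq:rotation}
(X,Z)(t+\tfrac T4)=(Z,-X)(t).
\end{align}
For a solution of \eqref{eq:planar}, the function $X^4=\abs{X^3}^{4/3}$ is $C^1$ with derivative $\frac43X(X^3)'$, and likewise for $Z^4$. Hence $X^4+Z^4=\alpha^4$ is constant.

Let $\alpha>0$. In the variables $(X^3,Z^3)$ this level set is a closed $C^1$-curve, along which the vector field is continuous, tangential and nowhere zero. By separation of variables it carries exactly one solution up to time shifts. This solution moves from $(X,Z)=(0,\alpha)$ to $(\alpha,0)$ in the time
\[
\tau_\alpha=\int_0^\alpha\frac{3\gamma X^2\der X}{\sqrt a\,(\alpha^4-X^4)^{1/4}}=c_0\alpha^2,\qquad c_0\coloneqq\frac{3\gamma}{\sqrt a}\int_0^1\frac{s^2\der s}{(1-s^4)^{1/4}}.
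\]
The rotation $(X,Z)\mapsto(Z,-X)$ preserves \eqref{eq:planar}. So it acts on this solution as the time shift by $\tau_\alpha$, and the minimal period is $4\tau_\alpha$. Therefore \eqref{eq:rotation} holds if and only if $T/4=k\tau_\alpha$ with $k\in\{1,5,9,\dots\}$, that is, if and only if
\[
\alpha=\alpha_k\coloneqq\Bigl(\frac T{4c_0k}\Bigr)^{1/2}.
\]
The scaling $(X,Z)\mapsto k^{-1/2}(X,Z)(k\,\cdot)$ preserves \eqref{eq:planar} and maps the level $\alpha_1$ to $\alpha_k$. This gives the formula for $v_k$, and \eqref{eq:mean} gives the one for $E_k$. We set $\alpha_\infty\coloneqq0$.

\medskip
\textbf{Part (b).} Consider the bounded continuous function
\[
I(t)\coloneqq v(t)^4+v(t+\tfrac T4)^4.
\]
Its limit points as $t\to\infty$ form an interval. All limit solutions belong to $\calB$, so by (a) this interval lies in the countable set $\{\alpha_k^4\colon k=1,5,\dots,\infty\}$. Hence $I(t)\to\alpha_k^4$ for one $k$, and every limit solution is a time shift of $B_k$. Proposition~\ref{prop:local} now gives $\inf_s\norm{U(t)-B_k(s)}_\loc\to0$. The energy inequality follows from Lemma~\ref{lem:compact}.

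\medskip
\textbf{Part (c).} By (b), the solution approaches the union of the orbits of the $B_j$ with $k<j\le\infty$. This union is compact in $\calX$, since each orbit is compact and $E_j\to0$. It is disjoint from the orbit of $B_k$ because the energies differ. So the two sets have a positive distance $\eps_k$ with respect to $\norm\cdot_\loc$. The $C^1$-solution with data $\lambda B_k(0)$ has the constant energy $E(\lambda B_k(0))<E_k$.

\medskip
\textbf{Part (d).} Let $U^n$ be the $C^1$-solution with data $(1-\frac1n)B_k(0)$, and let $I^n$ be the associated function from (b). Fix $I_*\in(\alpha_{k+4}^4,\alpha_k^4)$. By (b) we have $\lim_{t\to\infty}I^n(t)<I_*$. On the other hand, $C^1$-solutions depend continuously on their data in the topology of locally uniform $C^1$-convergence \cite[Proposition~6.1]{ORS}. So $I^n\to\alpha_k^4$ locally uniformly. For large $n$ there is thus a first time $t_n$ with $I^n(t_n)=I_*$, and $t_n\to\infty$. By Lemma~\ref{lem:compact}, a subsequence of $U^n(t_n+\cdot)$ converges to a solution $U$ on $\R$ with
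\[
E(U(t))\le E_k\ \text{ for }t\in\R,\qquad I(t)\ge I_*\ \text{ for }t\le0,\qquad I(0)=I_*.
\]
By (b) and time reversal, $U$ approaches the orbit of some $B_i$ as $t\to-\infty$ and that of some $B_j$ as $t\to\infty$. The energy bound gives $i,j\ge k$, and $\alpha_i^4\ge I_*$ forces $i=k$.

If a sequence $U(s_n)$ converges weakly to a point on the orbit of $B_k$, then $E(U(s_n))\le E_k$ implies convergence of the norms, and hence convergence in $\calX$. This proves the claim for $t\to-\infty$. If $j=k$, the same argument would apply for $t\to\infty$. Then $U$ would be nonradiating by Lemma~\ref{lem:nonrad}(b) and periodic by Proposition~\ref{prop:rigid}. This is impossible, since $I(0)=I_*$ is none of the values $\alpha_l^4$. Hence $j>k$.
\end{proof}

\begin{remark}\label{rem:contrast}
Some bound on $b/a$ is necessary in Theorem~\ref{thm:quarter}(a). Let $b/a>17+12\sqrt2$, i.e., $r>1/\sqrt2$. Then all frequencies $\xi_j=j\omega/2$ with odd $j$ lie in $G$. The matrices $M(\xi_j)$ are periodic in $j$, and the values $m(\xi_j)$ are real, nonzero, odd and periodic in $j$. As in Lemma~\ref{lem:delay}, the boundary condition for $T$-antiperiodic $v$ becomes $\gamma v^3=\mathcal Kv$, where $\mathcal K$ is the Fourier multiplier with symbol $-m(\xi_j)/\xi_j$. It is symmetric and compact in $L^2$ and has a positive eigenvalue.

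We can now use the variational argument of \cite{KR}. The functional $\int_0^T(\frac\gamma4v^4-\frac12v\mathcal Kv)\der t$ is coercive and weakly lower semicontinuous on the $T$-antiperiodic $L^4$-functions, and it takes negative values. A minimizer $v\ne0$ solves $\gamma v^3=\mathcal Kv\in H^1$ and is thus continuous. In each layer, the associated field is a sum of two traveling waves, whose $L^2$-norms decay geometrically from cell to cell. It is therefore a breather. Since it is not $T$-periodic, it is not a shift of any $B_k$.
\end{remark}

\end{document}
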